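\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Qb{\bar{\mathbb Q}}
\def\PP{{\mathfrak P}}
\def\A{{\mathcal A}}
\def\Sp{{\mathbb S}}
\def\wt{\mathbf{wt}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\poly}{poly}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
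\newtheorem{sect}[thm]{}

\title[Bounds for exotic Tate classes]{Bounds of optimal order for exotic Tate classes on self-products of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an arbitrary $g$-dimensional abelian variety over a finite field. We prove that if some self-product of $X$ carries an exotic Tate class, then so does $X^n$ for some $n\le g^{C\sqrt g}$. We also prove that the Tate classes on all self-products of $X$ are generated by classes of dimension at most $g^{Cg}$. Here $C$ is an absolute constant. Both bounds are optimal up to the value of $C$, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $k=\F_q$ of characteristic $p$ and an abelian variety $X$ over $k$ of dimension $g\ge 2$. The eigenvalues of its Frobenius endomorphism form a set $R_X$ of at most $2g$ algebraic integers, all of archimedean absolute value $\sqrt q$. This set is stable under the Galois group of $L_X=\Q(R_X)$ and under $\alpha\mapsto q/\alpha$. The multiplicity of an eigenvalue $\alpha$ is denoted by $\mult_X(\alpha)$. Tate classes on the self-products of $X$ are governed by the multiplicative relations in $R_X$, for which we use the terminology of Zarhin \cite{Z}.

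\begin{defn}
The {\bf weight} of a function $e\colon R_X\to\Z$ is $\wt(e)=\sum_\alpha|e(\alpha)|$. The function $e$ is
\begin{itemize}
\item[(i)] {\bf admissible}, of {\bf degree} $d\in\Z$, if $\prod_\alpha\alpha^{e(\alpha)}=q^d$;
\item[(ii)] {\bf trivial} if $e(\alpha)=e(q/\alpha)$ for all $\alpha$, and $e(\alpha)$ is even when $\alpha^2=q$;
\item[(iii)] {\bf reduced} if it is admissible, nonnegative and nonzero, $e(\alpha)e(q/\alpha)=0$ when $\alpha^2\ne q$, and $e(\alpha)\le1$ when $\alpha^2=q$.
\end{itemize}
\end{defn}

For a prime $\ell\ne p$, a {\sl Tate class} of dimension $2d$ on $X$ is a Galois-invariant element of $\mathrm H^{2d}(\bar X,\Q_\ell)(d)$. It is {\sl exotic} if it lies outside the algebra generated by divisor classes.

Answering a question of Kedlaya, Zarhin \cite{Z} showed that there are positive integers $N(g)$, $n(g)$ and $H(g)$ with the following properties, for all $k$ and all $g$-dimensional $X$. We take each of them as small as possible.
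\begin{itemize}
\item If $R_X$ has a nontrivial admissible function, then it has a reduced one of degree $\le N(g)$.
\item If some self-product of $X$ carries an exotic Tate class, then so does $X^{n(g)}$.
\item Every nonnegative admissible function is a sum of nonnegative admissible functions of weight $\le H(g)$.
\end{itemize}
He gave no estimates for these numbers. Dupuy, Kedlaya and Zureick-Brown \cite[Th.~1.8]{DKZ} obtained an effective version for absolutely simple $X$: the relations modulo roots of unity are generated in weight at most $gm^{2\delta}\delta^{\delta+1}$. Here $\delta\le g$ is the angle rank and $m$ is the common denominator of the Newton slopes. When $\delta$ is close to $g$, this is at least $g^{(1+o(1))g}$, even for ordinary $X$.

Our first result replaces the exponent $g$ by $\sqrt g$. It makes no assumption on the simple factors of $X$, on its Newton polygon, or on $k$. In the next three theorems $C$ is an absolute constant.

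\begin{thm}\label{mainRelation}
The group of admissible functions $R_X\to\Z$ is generated by functions of weight $\le g^{C\sqrt g}$. If it contains a nontrivial function, then it contains a reduced function of weight $\le g^{C\sqrt g}$.
\end{thm}

\begin{thm}\label{mainTate}
Suppose that some self-product of $X$ carries an exotic $\ell$-adic Tate class for some $\ell\ne p$. Then there is $n\le g^{C\sqrt g}$ such that $X^n$ carries an exotic $\ell$-adic Tate class for every $\ell\neq p$.
\end{thm}

To obtain all Tate classes, and not just one exotic class, one has to go much further.

\begin{thm}\label{mainSemigroup}
Every nonnegative admissible function on $R_X$ is a sum of nonnegative admissible functions of weight $\le g^{Cg}$. For every $n$ and every $\ell\ne p$, the algebra of $\ell$-adic Tate classes on $X^n$ is generated by classes of dimension $\le g^{Cg}$.
\end{thm}

A single family of examples shows that both exponents have the correct order.

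\begin{thm}\label{mainExample}
For every prime $p$ and every large $g$ there is an ordinary $g$-dimensional abelian variety $X$ over a finite field of characteristic $p$ with the following properties.
\begin{itemize}
\item[(i)] Some self-product of $X$ carries an exotic Tate class, but $X^n$ carries none for $n\le g^{(1/4-o(1))\sqrt g}$.
\item[(ii)] Some self-product of $X$ carries a Tate class of dimension at least $g^{(1/4-o(1))g}$ that is not in the algebra generated by Tate classes of smaller dimension.
\end{itemize}
\end{thm}

Since $n(g)\le 2N(g)$ by Lemma \ref{dictionary} below, we get the growth of all three constants.

\begin{cor}
As $g\to\infty$,
$$\log N(g)\asymp\log n(g)\asymp\sqrt g\,\log g,\qquad \log H(g)\asymp g\log g .$$
\end{cor}

\begin{rem}
We do not determine the best values of $C$. The proofs of the upper bounds use the classification of finite simple groups.
\end{rem}

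As in \cite{Z,DKZ}, we describe the relations by linear equations coming from the slopes, and as in \cite{DKZ} we regard the solutions as a Galois module. If an irreducible representation of dimension $d$ occurs $m$ times in $\Qb^{R_X}$, then it accounts for at most $\min(m,d)\le\sqrt{2g}$ independent equations. This explains the square root. The difficulty is to write these equations with coefficients of polynomial size, although the Galois group may have order $2^gg!$. Our main tool, Theorem \ref{smallPair}, does this. It says that every irreducible constituent of a permutation representation of degree $n$ has a matrix coefficient of height $n^{O(1)}$, formed with two vectors whose lines have orbits of length $n^{O(1)}$.

Section \ref{prelim} translates the problem into one about a lattice. Section \ref{groups} collects facts about finite groups. Theorem \ref{smallPair} is stated in Section \ref{coeff} and proved in Section \ref{pairProof}. The upper bounds are deduced in Section \ref{relations}. Section \ref{examples}, which depends only on Section \ref{prelim}, contains the examples.

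All implied constants are absolute, and $\poly(x)$ stands for $x^{O(1)}$, where $x\ge2$. We write $\Ht(c)$ for the absolute multiplicative projective height of a nonzero vector $c$ over $\Qb$, using the maximum norm at all places, and put $\Ht(0)=1$. We often use the following estimate, as well as its analogue for several vectors $c$. If each coordinate of $y$ is a sum of at most $B$ monomials of degree $j$ in the coordinates of $c$, with roots of unity as coefficients, then
\begin{equation}\label{heightForm}
\Ht(y)\le B\cdot\Ht(c)^j .
\end{equation}

\section{Preliminaries}\label{prelim}

We begin with the dictionary of \cite{Z}, in the form that we need.

\begin{lem}\label{dictionary}
Let $\ell\ne p$ be a prime.
\begin{itemize}
\item[(i)] If $e$ is nontrivial and admissible, then there is a reduced $e'$ with $\wt(e')\le\wt(e)$. If $e\ge0$, one may take $e'\le e$.
\item[(ii)] $X^n$ carries an exotic $\ell$-adic Tate class if and only if there is a reduced function $e\le n\cdot\mult_X$.
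\item[(iii)] The algebras of $\ell$-adic Tate classes on all $X^n$ are generated in dimension $\le H$ if and only if the semigroup of nonnegative admissible functions is generated in weight $\le H$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $e'(\alpha)=\max(e(\alpha)-e(q/\alpha),0)$ if $\alpha^2\ne q$. If $\alpha^2=q$, let $e'(\alpha)\in\{0,1\}$ have the parity of $e(\alpha)$. Then $e-e'$ is trivial, hence admissible, and $e'\ne0$.

(ii), (iii) Over $\bar\Q_\ell$ the cohomology of $X^n$ is the exterior algebra on a basis of Frobenius eigenvectors, of which $n\cdot\mult_X(\alpha)$ belong to $\alpha$. To a monomial in this basis attach the function $e$ that counts its factors belonging to each $\alpha$. The Tate classes are spanned by the monomials with admissible $e$. Hence the subalgebra generated in dimension $\le H$ is spanned by the monomials whose $e$ is a sum of nonnegative admissible functions of weight $\le H$. This gives (iii). For $H=2$ these sums are exactly the nonnegative trivial functions, and Tate classes of dimension $2$ are spanned by divisor classes \cite{T1}. Together with (i), this gives (ii).
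\end{proof}

\begin{sect}\label{slopes}{\bf The lattice of relations}.
Put $G=\Gal(L_X/\Q)$. Choose a prime $\PP$ of $L_X$ above $p$, with decomposition group $G_\PP$ and valuation $\ord$ normalized by $\ord(q)=1$. The linear form
$$\mu(z)=\sum_{\alpha\in R_X}(2\ord(\alpha)-1)\,z(\alpha)$$
on $\Qb^{R_X}$ is $G_\PP$-invariant. Let $\mathbf 1_O$ be the characteristic function of the $G_\PP$-orbit $O$ of $\alpha$. By \cite{T2}, $|O|\ord(\alpha)\bmod\Z$ is a local invariant of the division algebra attached to $\alpha$, and the index of that algebra divides $\mult_X(\alpha)$. Thus
\begin{equation}\label{integral}
\mult_X(\alpha)\,\mu(\mathbf 1_O)\in\Z .
\end{equation}
Let us put
$$\Lambda=\{z\in\Z^{R_X}\mid \mu(\sigma z)=0\ \ \forall\sigma\in G\}.$$
This is a saturated $G$-stable sublattice, and it contains all admissible functions. For $z\in\Lambda$ the number $\eta(z)=\prod_\alpha(\alpha^2/q)^{z(\alpha)}$ has absolute value $1$ at every place, so it is a root of unity.
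\end{sect}

\begin{lem}\label{torsion}
There is a positive integer $w\le g^{O(\sqrt g)}$ such that all elements of $w\Lambda$ are admissible.
\end{lem}

\begin{proof}
Let $\omega$ be the order of the cyclic group $\eta(\Lambda)$. All elements of $2\omega\Lambda$ are admissible, so it suffices to bound $\omega$. Choose a positive integer $u\equiv3\bmod 8$ that is a primitive root modulo $\ell^2$ for every odd prime $\ell\mid\omega$. Choose $\sigma\in G$ that acts on $\eta(\Lambda)$ as the $u$th power, and let $c_1,c_2,\dots$ be the lengths of its cycles on $R_X$.

Put $M=\mathrm{lcm}_i(u^{c_i}-1)$. The operator $M(u-\sigma)^{-1}$ preserves both $\Z^{R_X}$ and $\Lambda\otimes\Q$, hence it preserves $\Lambda$. Since $\eta$ is $G$-equivariant, $M\Lambda\subset(u-\sigma)\Lambda\subset\ker\eta$. So $\omega\mid M$, and each prime power $\ell^j>1$ dividing $\omega$ divides some $u^{c_i}-1$. By the choice of $u$, this forces $(\ell-1)\mid c_i$ and $\ell^j\le4c_i\le 8g$.

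Each $c_i$ has at most $c_i/\sqrt{2g}$ divisors greater than $\sqrt{2g}$, and $\sum c_i\le2g$. So at most $2\sqrt{2g}$ positive integers divide some $c_i$. Therefore $\omega\le(8g)^{2\sqrt{2g}}$.
\end{proof}

\section{Finite groups}\label{groups}

A {\sl non-alternating} group will always mean a nonabelian finite simple group that is not isomorphic to an alternating group. We use the following standard facts about nonabelian finite simple groups $S$; see \cite[Ch.~5]{KL}, and also \cite[Sect.~5.2]{DM} and \cite{Ja} for (S3).
\begin{itemize}
\item[(S1)] $|\Aut S|\le|S|^2$ and $|\Out S|=O(\log|S|)$.
\item[(S2)] If $S$ is non-alternating and has a nontrivial permutation representation, or a nontrivial projective representation in characteristic $0$, of degree $b$, then $\log|S|=O(\log^2b)$.
\item[(S3)] Let $r$ be large. The only nontrivial transitive action of $\Alt(r)$ of degree $<r^{3/2}$ is the natural one. In any characteristic, its only nontrivial irreducible projective representation of dimension $<r^{3/2}$ is the fully deleted permutation module, of dimension $r-1$ or $r-2$.
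\end{itemize}

\begin{lem}\label{permOrder}
Let $Y$ be a permutation group of degree $b$.
\begin{itemize}
\item[(i)] Suppose that $Y$ has a transitive normal subgroup $N\cong T^s$ with $T$ simple. Then either $|Y|\le e^{O(b)}$, or $b\ge7$ and $N=\Alt(b)$.
\item[(ii)] In general, the product of the orders of the non-alternating composition factors of $Y$ is at most $e^{O(b)}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $b$ is large. The centralizer of a transitive group is semiregular, so $|Y|\le b\,|\Aut N|$. A minimal transitive subproduct of $N$ has at most $\log_2b$ factors, and the remaining factors centralize it. Hence $s\le2\log_2b$. By (S1) and (S2), $\log|\Aut N|=O(b)$ unless $T=\Alt(r)$ with $r>b^{2/3}$. In that case the orbits of one factor are natural by (S3), and there are fewer than $r$ of them. Any other factor would preserve each of these orbits and centralize $\Alt(r)$ on it, which is impossible. So $s=1$ and $r=b$.

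(ii) We may assume that $Y$ is transitive and nontrivial. The orbits of a minimal normal subgroup form a system of blocks, and (i) applies to the group induced on each block. The kernel of the action on the set of blocks is a subdirect product of normal subgroups of these groups, so it contributes at most $e^{O(b)}$. The quotient has degree $\le b/2$, and we conclude by induction.
\end{proof}

\begin{lem}\label{frames}
Let a finite group $Y$ act on a finite set $I$ with kernel $K$. Let $(S_i)_{i\in I'}$ be a family of non-alternating groups indexed by a $Y$-stable subset of $I$. Suppose that $Y$ acts on this family by isomorphisms $\sigma\colon S_i\to S_{\sigma i}$, and that the stabilizer $Y_i$ induces all inner automorphisms of $S_i$. Then $Y$ has a subgroup $Y'$ of index $\le|K|^2e^{O(|I|)}$ such that $Y'_i$ acts trivially on $S_i$ for all $i\in I'$.
\end{lem}

\begin{proof}
By a {\sl frame} of a simple group we mean an isomorphism onto a fixed representative of its isomorphism class. It suffices to find a system of frames of the $S_i$ whose $Y$-orbit has length $\le|K|^2e^{O(|I|)}$, and to take its stabilizer.

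Fix a chief series of $Y$. Consider an orbit $O\subset I'$ and $i\in O$. Let $N/M$ be the lowest chief factor such that $N_i$ acts nontrivially on $S_i$. The groups $S_j$ with $j$ in one $M$-orbit in $O$ are canonically identified. So, in treating $O$, we may replace $Y$ by $Y/M$ and $O$ by $O/M$, and assume that $N$ is a minimal normal subgroup.

The image of $N_i$ in $\Aut S_i$ is nontrivial and normalized by $S_i$, so it contains $S_i$. Thus $N$ is nonabelian. Let $B=Ni$ and write $N=N'\times N''$, where $N''$ is the kernel of $N$ on $B$. Both factors are normalized by the setwise stabilizer $Y_B$.

{\sl Case 1: $N''$ acts nontrivially on $S_i$.} Then exactly one simple factor of $N''$ does so, and it maps isomorphically onto $S_i$. Hence a choice of frames for all non-alternating simple factors of the chief factors determines, $Y$-equivariantly, frames over all orbits of this kind at once. By (S1) and Lemma \ref{permOrder}(ii), there are at most $|K|^2e^{O(|I|)}$ such choices.

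{\sl Case 2: $N''$ acts trivially on $S_i$.} Then the image of $N'_j$ in $\Aut S_j$ contains $S_j$ for all $j\in B$. The kernel of $Y_B$ on $B$ centralizes $N'$, so it acts trivially on these $S_j$. Thus $Y_B$ acts on systems of frames over $B$ through its image in $\Sym(B)$. Since $S_i$ is non-alternating, $N'\ne\Alt(B)$, and this image has order $e^{O(|B|)}$ by Lemma \ref{permOrder}(i). Choose any frames over $B$, and a translate of them over each translate of $B$. The resulting system over $O$ has an orbit of length $e^{O(|O|)}$.
\end{proof}

The next two lemmas bound least common multiples of indices.

\begin{lem}\label{lcmLie}
Let $S$ be non-alternating and $x\ge2$. The least common multiple of the indices $\le x$ of subgroups of $S$ is at most $\poly(x)$.
\end{lem}

\begin{proof}
Fix a small absolute $\varepsilon>0$. We may assume that $x<|S|^\varepsilon$ and that $S$ has a proper subgroup of index $\le x$. Then $S$ is a classical group over some $\F_Q$, of large dimension $m$ \cite[Sect.~5.2]{KL}. We divide classical groups into three families: linear, unitary, and symplectic or orthogonal.

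We use the following consequence of Aschbacher's theorem and Liebeck's bound (\cite{As,Li}, \cite[Ch.~3--5]{KL}). A maximal subgroup $M$ of index $<|S|^{10\varepsilon}$ is a subspace stabilizer, or an orthogonal group inside a symplectic group of characteristic $2$. In each case $M$ has a composition factor $S_1$ that is classical over $\F_Q$, of the same family and of some dimension $m-a$, and $[S:M]\ge Q^{cm(a+1)}$. Here $c>0$ is absolute. In particular, $x\ge Q^{cm}$.

If $J\subset M$, then $J$ induces a subgroup $J_1$ of $S_1$ whose order divides $|J|$ and whose index is at most $[M:J]$. Starting with $[S:J]\le x$, repeat this until the induced subgroup is the whole simple group. The total drop in dimension is at most $R=\log x/(cm\log Q)$. For small $\varepsilon$ this is less than $m/2$, so the previous paragraph applies at each step.

Hence $|J|$ is divisible by the order of a simple group of the same family and of dimension $\ge m-R$. By the order formulas, all these orders are divisible by $|\SL_{m'}(Q)|$, $|\mathrm{SU}_{m'}(Q)|$ or $|\mathrm{Sp}_{m'}(Q)|$ respectively, for one and the same $m'\ge m-R-6$. So all the indices divide an integer that is at most $Q^{O(m(R+1))}\le\poly(x)$.
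\end{proof}

\begin{lem}\label{lcmYoung}
Let $Y\subset\Sym(r)$ be a Young subgroup of index $x\ge2$. The indices in $\Sym(r)$ of the groups
$$Y\cap\sigma Y\sigma^{-1}\cap\mathrm{Stab}(B),\qquad \sigma\in\Sym(r),\ B\subset\{1,\dots,r\},$$
have a common multiple $\le\poly(2^rx)$. Those with $B=\emptyset$ have a common multiple $\le\poly(x)$.
\end{lem}

\begin{proof}
Let $a_1\ge a_2\ge\dots$ be the block sizes of $Y$. The intersection is a Young subgroup, with block sizes $b_j$, say. The exponent of a prime $\ell$ in its index is the sum, over the powers $Q\le r$ of $\ell$, of
$$\lfloor r/Q\rfloor-\sum_j\lfloor b_j/Q\rfloor\le\sum_j\min(1,b_j/Q)\le2c^2+\frac2Q\sum_{i>c}a_i .$$
Here $c\ge1$ is arbitrary: the term $2c^2$ counts the blocks lying in one of the first $c$ blocks of both $Y$ and $\sigma Y\sigma^{-1}$. Take $c=(r/Q)^{1/4}$, multiply by $\log\ell$, and sum over all prime powers $Q\le r$. By the estimates of Chebyshev and Mertens, the logarithm of the least common multiple is $O(r+\sum a_i\log i)$. Since $i\le r/a_i$ and $\sum a_i\log(r/a_i)\le\log x+r$, the first assertion follows.

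Let $B=\emptyset$ and $s=r-a_1$. If $2s>r$, then $x\ge2^{r/4}$ and we are done. Otherwise the first blocks of $Y$ and $\sigma Y\sigma^{-1}$ share at least $r-2s$ points. Deleting that many common points, we see that the index divides $\binom r{2s}$ times an index of the same kind for the partition $(s,a_2,a_3,\dots)$ of $2s$. Now apply the first assertion, and note that $2^{2s}$ and $\binom r{2s}$ are at most $\binom rs^2\le x^2$.
\end{proof}

The last lemma is a variant of known results on primitive linear groups \cite{GSS,JP}. We recall the argument.

\begin{lem}\label{linear}
Let $V=\F_\ell^t$, and let $Y\subset\GL(V)$ be an irreducible group all of whose normal subgroups act isotypically. Then either $|Y|\le\poly(|V|)$, or $Y$ has a normal quasisimple subgroup $A$ with $|Z(A)|<|V|<|A|$ and $[Y:A]\le\poly(|V|)$.
\end{lem}

\begin{proof}
Let $Z$ be a maximal abelian normal subgroup. It spans a field, so it is cyclic, $|Z|<|V|$, and its centralizer $Y_0$ has index $\le t$. Let $N/Z$ be the socle of $Y_0/Z$. Then $N$ is a central product of a group $E\supset Z$, with $E/Z$ abelian, and quasisimple groups $A_1,\dots,A_s$. By maximality, $Z$ is the center of both $E$ and $N$, and hence it is the centralizer of $N$ in $Y_0$. Commutators identify $E/Z$ with $\Hom(N/Z,Z)$. It follows that $Y_0/E$ embeds in $\Aut(N/Z)$.

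An irreducible $N$-submodule of $V$ is faithful. Let $\ell^f$ be the order of its field of endomorphisms. Over that field it is a tensor product of representations of $E,A_1,\dots,A_s$, of dimensions $|E/Z|^{1/2}$ and, say, $d_1\ge\dots\ge d_s\ge2$. Thus $|E/Z|\le t^2$, $s\le\log_2t$, and
$$\prod_{j\ge2}|A_j|\le\ell^{f(d_2^2+\dots+d_s^2)}\le\ell^{fd_1\cdots d_s}\le|V| .$$
Since $s!\,|\Aut(E/Z)|\le t^{O(\log t)}\le\poly(|V|)$, fact (S1) gives $|Y|\le\poly(|V|)\,|A_1|$, with $A_1=1$ if $s=0$. If $|A_1|>|V|$, then $A_1$ is larger than the other $A_j$, so it is normal in $Y$.
\end{proof}

\section{Matrix coefficients}\label{coeff}

Let $W$ be a $\Qb$-vector space of dimension $d$, and let $G$ be a finite group acting projectively on $W$. We represent elements of $G$ by operators whose determinant is a root of unity. Such an operator is unique up to a root of unity, which does not affect heights.

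\begin{defn}
For a nonzero $v$ in $W$ or $W^*$, let $o(v)$ be the length of the $G$-orbit of the line $\Qb v$. Let $\nu(G,W)$ be the least value of $o$ on $W$. A {\bf pair} consists of nonzero $v\in W$ and $f\in W^*$. Its {\bf height} is
$$h(v,f)=\Ht\big((f(\sigma v))_{\sigma\in G}\big),$$
and its {\bf cost} is $o(v)o(f)h(v,f)$. Let $\kappa(G,W)$ be the infimum of the costs of pairs.
\end{defn}

The cost does not change if $v$ or $f$ is replaced by a translate, and it does not increase on passing to a subgroup. If $W$ is irreducible, then $d\le\nu(G,W)$.

\begin{thm}\label{smallPair}
If $W$ is irreducible and $\nu(G,W)\le n$, where $n\ge2$, then $\kappa(G,W)\le\poly(n)$.
\end{thm}

The rest of this section prepares the proof. We say that $G$ {\sl permutes the factors} of $W=\bigotimes_{i\in I}U_i$ if it permutes the subalgebras $\End(U_i)$. In that case $P_i\subset\PGL(U_i)$ denotes the image of the stabilizer of $i$.

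\begin{lem}\label{formal}
\begin{itemize}
\item[]
\item[(i)] Suppose that $G$ permutes transitively the summands of $W=\bigoplus W_j$, and let $G_0$ be the stabilizer of $W_0$. Then $\nu(G_0,W_0)\le\nu(G,W)$ and $\kappa(G,W)\le[G:G_0]^2\kappa(G_0,W_0)$.
\item[(ii)] Suppose that $G$ permutes the factors of $W=\bigotimes U_i$. Choose pairs $(v_i,f_i)$ for the $(P_i,U_i)$ so that pairs with indices in one orbit are translates of each other. Then
$$h(\otimes v_i,\otimes f_i)\le\prod h(v_i,f_i),\quad o(\otimes v_i)\le\prod o(v_i),\quad o(\otimes f_i)\le\prod o(f_i).$$
In particular, $\kappa(G,W)\le\prod_i\kappa(P_i,U_i)$.
\item[(iii)] If $U$ and $U'$ are projective representations of $G$ and $U$ is irreducible, then $\nu(G,U')\le\nu(G,U\otimes U')\,\nu(G,U^*)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Every nonzero vector has a translate with nonzero component in $W_0$, which gives the first inequality. For the second, extend a pair for $W_0$ by zero.

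(ii) Identify the factors in each orbit $O$ so that the pairs coincide. Then $G$ acts through the product of the wreath products $P_i\wr\Sym(O)$, for which the assertions are clear.

(iii) Contract a vector of $U\otimes U'$ with a vector of $U^*$. The result is nonzero for some translate of the latter.
\end{proof}

A {\sl Heisenberg subgroup} of $\PGL(W)$ is an irreducible elementary abelian subgroup $V$. It has order $d^2$ and is its own centralizer. Commutators of lifts make $V$ a symplectic space, and the lifts of a Lagrangian subspace have exactly $d$ common eigenlines.

\begin{lem}\label{base}
Let $G\subset\PGL(W)$ be finite.
\begin{itemize}
\item[(i)] Let $K\subset G$ fix a line, and let $\Delta$ be a common multiple of the numbers $[K:K\cap\sigma K\sigma^{-1}]$, $\sigma\in G$. Then there is a pair of $K$-eigenvectors of height $\le\Delta d^2$. Hence $\kappa(G,W)\le[G:K]^2\Delta d^2$.
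\item[(ii)] There is a pair of height $\le d^2$. Hence $\kappa(G,W)\le|G|^2d^2$.
\item[(iii)] If $G$ has a normal Heisenberg subgroup with a Lagrangian whose $G$-orbit has length $x$, then $\kappa(G,W)\le x^2d^5$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\tilde K\subset\tilde G$ be the preimages in $\SL(W)$. Let $M\ne0$ be an eigenspace of $\tilde K$, with character $\lambda$, and let $\pi=|\tilde K|^{-1}\sum_{\tau\in\tilde K}\lambda(\tau)^{-1}\tau$ be the projector onto $M$. Define everything over a number field, and choose a $\tilde G$-stable lattice $\mathcal L\subset W$ and $\tilde G$-invariant hermitian norms at the infinite places. This makes $M$, with the lattice $M\cap\mathcal L$, a hermitian vector bundle.

Zhang's absolute Siegel lemma (\cite{Zh}, in the form of \cite[Th.~1.1]{GR}) says that in such a bundle, of rank $m$ and slope $\hat\mu$, the infimum of the heights of nonzero vectors over $\Qb$ is at most $\sqrt m\,e^{-\hat\mu}$. The dual bundle has slope $-\hat\mu$. So there are nonzero $v\in M$ and $f_0\in M^*$ such that the normalized product of $\|v\|\,\|f_0\|$ over all places is at most $d^2$. Put $f=f_0\circ\pi$.

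For $u\in M$, the group $\tilde K\cap\sigma\tilde K\sigma^{-1}$ acts on $\sigma u$ by a character. So $\pi\sigma u$ is either $0$ or the average of $\lambda(\tau)^{-1}\tau\sigma u$ over coset representatives $\tau$ of this group in $\tilde K$. Hence $\Delta\pi\sigma$ preserves $M\cap\mathcal L$. It follows that $|f(\sigma v)|\le|\Delta|^{-1}\|v\|\,\|f_0\|$ at the finite places. At the infinite places $\pi$ is an orthogonal projector, so $|f(\sigma v)|\le\|v\|\,\|f_0\|$. Multiplying over all places gives $h(v,f)\le\Delta d^2$.

For (ii) take $K=1$. For (iii) let $K$ be the Lagrangian and $\Delta=|K|=d$; the eigenlines of $K$ have orbits of length $\le xd$.
\end{proof}

\begin{lem}\label{product}
Let $G_j\subset\PGL(W_j)$, $1\le j\le r$, be finite groups. Suppose that a subgroup $J\subset\prod G_j$ of index $x$ fixes a line in $\bigotimes W_j$. Then
$$\prod_j\nu(G_j,W_j)\le x^2\prod_j\dim W_j .$$
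\end{lem}

\begin{proof}
Let $J_j^+$ and $J_j^-$ be the projections to $G_j$ of $J\cap\prod_{i\ge j}G_i$ and $J\cap\prod_{i\le j}G_i$. Then $\prod_j[G_j:J_j^\pm]=x$ for either sign. So $J_j=J_j^+\cap J_j^-$ satisfies $\prod_j[G_j:J_j]\le x^2$. Moreover, the commutator subgroup of $J_j$ lies in $J\cap G_j$.

Let $w$ span the fixed line, and let $M_j\subset W_j$ be the smallest subspace such that $w\in M_j\otimes\bigotimes_{i\ne j}W_i$. It is stable under $J_j$, and $J\cap G_j$ acts on it by scalars. So the image of $J_j$ in $\PGL(M_j)$ is abelian. Its preimage in $\SL(M_j)$ is nilpotent, hence monomial. Therefore $J_j$ has an orbit of at most $\dim W_j$ lines, and $\nu(G_j,W_j)\le[G_j:J_j]\dim W_j$.
\end{proof}

\begin{sect}\label{spinors}{\bf Spinors}.
Let $\A$ be a set of even size. Consider the Clifford algebra with anticommuting generators $\gamma_a$, $a\in\A$, of square $1$, and let $\Sp(\A)$ be its simple module, of dimension $2^{|\A|/2}$. The products $\gamma_B=\pm\prod_{a\in B}\gamma_a$, $B\subset\A$, form a Heisenberg subgroup $\F_2^\A$ of $\PGL(\Sp(\A))$. The group $\Sym(\A)$ acts projectively on $\Sp(\A)$ by operators $\rho(\sigma)$ with $\rho(\sigma)\gamma_a\rho(\sigma)^{-1}=\gamma_{\sigma a}$.

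For $|\A|=m$, let $\Sigma_m$ be either of the two eigenspaces of $\gamma_\A$. The $\gamma_B$ with $|B|$ even give a Heisenberg subgroup $V_m$ of $\PGL(\Sigma_m)$, namely the space of even subsets of $\A$ modulo complementation. It is the fully deleted permutation module over $\F_2$ for both $\Alt(m)$ and $\Alt(m-1)$. Through $\rho$, each of these two groups acts on $\Sigma_m$ by the restriction of a basic spin representation of its symmetric group.

Given a group $P$ and a homomorphism $P\to\Sym(m)$, we write $\hat P$ for the group of all $(\sigma,c)\in P\times\PGL(\Sigma_m)$ such that $c$ normalizes $V_m$ and acts on it as $\sigma$ does. It is an extension of $P$ by $V_m$, and each such $c$ is induced by some $\gamma_B\rho(\sigma)$.
\end{sect}

A {\sl matching} is a set of disjoint two-element subsets.

\begin{lem}\label{matching}
If $Y\subset\Sym(\A)$ fixes a line in $\Sp(\A)$, then $\A$ has a perfect matching whose $Y$-orbit has length $e^{O(|\A|)}$.
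\end{lem}

\begin{proof}
The operators $\rho((12)(34))$ and $\rho((13)(24))$ are $(\gamma_1-\gamma_2)(\gamma_3-\gamma_4)$ and $(\gamma_1-\gamma_3)(\gamma_2-\gamma_4)$ up to scalars, and they anticommute. So $Y$ does not contain the alternating group of a four-element subset.

We first find a {\sl nonempty} matching $\mathcal M$ with an orbit of length $e^{O(|\mathcal M|)}$. This is clear if $Y=1$. Otherwise it suffices to find a set $B$, with pairwise disjoint translates, and a matching covering at least half of $B$ whose orbit under the stabilizer $Y_B$ has length $e^{O(|B|)}$. Indeed, we may then put a translate of this matching on each translate of $B$.

Let $N$ be a minimal normal subgroup of $Y$. If $Y_B$ induces a group of order $e^{O(|B|)}$ on some nontrivial $N$-orbit $B$, then any maximal matching of $B$ will do. Otherwise, by Lemma \ref{permOrder}(i), $N$ is a power of $\Alt(b)$ with $b\ge7$, and each nontrivial $N$-orbit is a natural orbit of exactly one factor. Let $B$ be the support of one factor. It has the form $\{1,\dots,b\}\times\{1,\dots,c\}$, with $c\ge2$ by the first paragraph, and $Y_B$ acts on it through $\Sym(b)\times\Sym(c)$. A maximal matching of the smaller of the two sets induces a matching of $B$. Its orbit has length at most $\min(b,c)!\le2^{bc}$.

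Now $\Sp(\A)$ is the sum of the $2^{|\mathcal M|}$ common eigenspaces of the $\gamma_a\gamma_{a'}$, $\{a,a'\}\in\mathcal M$. Each of them is a copy of $\Sp(\A')$, where $\A'$ is the set of unmatched points. Choose one onto which the fixed line projects nontrivially. The subgroup of $Y$ stabilizing $\mathcal M$ and this eigenspace has index $e^{O(|\mathcal M|)}$, and its image in $\Sym(\A')$ fixes a line in $\Sp(\A')$. Induction on $|\A|$ ends the proof.
\end{proof}

\section{Proof of Theorem \ref{smallPair}}\label{pairProof}

We use the reduction of Clifford and Aschbacher \cite{As}. Call a finite irreducible group $P\subset\PGL(U)$, $\dim U\ge2$, {\sl basic} if it is primitive and does not permute the factors of any nontrivial tensor decomposition of $U$.

\begin{prop}\label{basic}
Let $P\subset\PGL(U)$ be basic and $D=\dim U$. Then $P$ has one of the following types.
\begin{itemize}
\item[(0)] $\kappa(P,U)\le\poly(D)$.
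\item[(1)] There are normal subgroups $R\subset P^0$ of $P$ such that $S=P^0/R$ is non-alternating, $|P|\le\poly(D)\,|S|$, and $\log|S|=O(\log^2D)$.
\item[(2)] There are normal subgroups $R\subset P^0$ of $P$ such that $S=P^0/R$ is a simple alternating group and $|P|\le\poly(D)\,|S|$. In addition, there are an even $m=O(\log D)$ and a homomorphism $P\to\Sym(m)$ with $\kappa(\hat P,U\otimes\Sigma_m^*)\le\poly(D)$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{base}(ii), a group of order $\poly(D)$ has type (0). In particular, the alternating groups that occur below may be assumed large.

Let $N$ be a minimal normal subgroup of $P$. By primitivity it acts isotypically, and so it defines a $P$-stable tensor decomposition. As $P$ is basic, $N$ is irreducible. If $N$ is nonabelian, its simple factors define a tensor decomposition whose factors are permuted. So either $N=S$ is simple and $S\subset P\subset\Aut S$, or $N$ is a Heisenberg subgroup. If $N$ is non-alternating, then $P$ has type (1) by (S1) and (S2). Three cases remain.

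{\sl Case 1: $N=\Alt(r)$, and $U$ comes from a linear representation of $N$.} Then $U$ is a constituent of the restriction of an irreducible character $\chi_\lambda$ of $\Sym(r)$, with $r-1\le\chi_\lambda(1)\le2D$. Let $a_i=\lambda_i-i$ and $b_i=\lambda'_i-i$ be the Frobenius coordinates of $\lambda$. Let $Y$ be the Young subgroup with block sizes $a_1+1,b_1,a_2+1,b_2,\dots$. By Pieri's rules, $\chi_\lambda|_Y$ contains a linear character. Larsen and Shalev \cite[Th.~2.2]{LS} proved that
$$\frac{(r-1)!}{\prod a_i!\,b_i!}\le\chi_\lambda(1)^{1+o(1)}\qquad(r\to\infty).$$
Hence $Y$ has index $\poly(D)$. The group $Y\cap\Alt(r)$, or a conjugate of it in $\Sym(r)$, fixes a line in $U$. By Lemmas \ref{lcmYoung} and \ref{base}(i), $P$ has type (0).

{\sl Case 2: $N=\Alt(r)$, and $U$ is a spin representation.} We use Schur's theory \cite{HH}. The representation $U$ is a constituent of the restriction of a spin representation $\langle\lambda\rangle$ of $\Sym(r)$, where $\lambda$ is a partition of $r$ into $l\le\sqrt{2r}$ distinct parts. If $Y$ is the Young subgroup of type $\lambda$ and $x$ is its index, then
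$$\dim\langle\lambda\rangle=2^{\lfloor(r-l)/2\rfloor}g_\lambda,\qquad g_\lambda=x\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\ge1 .$$
Moreover, $\langle\lambda\rangle$ and a basic spin representation have a common constituent on $Y$. Since the parts are distinct,
$$\prod_{j>i}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}\le\prod_{a=1}^{\lambda_i-1}\frac{\lambda_i+a}{\lambda_i-a}\le4^{\lambda_i}.$$
Therefore $x\le4^rg_\lambda$, and $2^rx\le\poly(D)$.

Put $m=2\lceil r/2\rceil$, so that $P\subset\Sym(r)\subset\Sym(m)$. Embed $K=Y\cap\Alt(r)$ in $\hat P$ by means of $\rho$. Then $K$ has index $\poly(D)$ and fixes a line in $U\otimes\Sigma_m^*$. (If $\langle\lambda\rangle$ splits on $\Alt(r)$, a transposition in $Y$ interchanges the two constituents, so this holds for both.) The intersection of $K$ with its conjugate by $(\sigma,\gamma_B\rho(\sigma))$ contains all even permutations in $Y\cap\sigma Y\sigma^{-1}\cap\mathrm{Stab}(B)$. By Lemmas \ref{lcmYoung} and \ref{base}(i), $P$ has type (2).

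{\sl Case 3: $N=V$ is a Heisenberg subgroup, of exponent $\ell$.} Then $Y=P/V$ is an irreducible subgroup of $\mathrm{Sp}(V)$, and $|V|=D^2$. An orthogonal decomposition of $V$ gives a tensor decomposition of $U$, so $Y$ permutes the summands of no nontrivial orthogonal decomposition. The isotypic components of a normal subgroup of $Y$, each taken together with its dual, form an orthogonal decomposition. So either there is one component, or there are two, and both are Lagrangian. In the latter case $P$ has type (0) by Lemma \ref{base}(iii).

Thus we may apply Lemma \ref{linear}, and assume that $Y$ has a normal subgroup $A$ as described there. Let $P^0$ and $R$ be the preimages of $A$ and $Z(A)$. Since $\log|\GL(V)|=O(\log^2D)$, the group $P$ has type (1) if $A/Z(A)$ is non-alternating.

Let $A/Z(A)=\Alt(r)$. From $|V|<|A|\le r!$ and (S3) we get $A=\Alt(r)$ and $V=V'\otimes V''$, where $V'$ is the fully deleted permutation module and $A$ acts trivially on $V''$. In particular, $r=O(\log D)$. The symplectic form is the product of the invariant symmetric form on $V'$ and a nondegenerate skew-symmetric form on $V''$ (a symmetric one if $\ell=2$). If $\dim V''$ is even, then $V''$ has a totally isotropic subspace of half its dimension. This gives an $A$-stable Lagrangian in $V$, whose orbit has length at most $[Y:A]$. By Lemma \ref{base}(iii), $P$ has type (0).

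If $\dim V''$ is odd, then $\ell=2$ and $V'=V_m$ with $m=2\lceil r/2\rceil$. Use the homomorphism $P\to\Aut A=\Sym(r)\subset\Sym(m)$. The group $\hat P$ has the normal Heisenberg subgroup $V\oplus V_m$ on $U\otimes\Sigma_m^*$, and acts on this subgroup through $Y$. Now $V'$ has even multiplicity, so the same argument shows that $P$ has type (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallPair}]
{\bf Step 1. Reduction to basic factors}. Recall that $d\le n$. By Lemma \ref{formal}(i), applied to a system of imprimitivity with summands of least dimension, we may assume that $G$ is primitive. We may also assume that $d\ge2$. Choose a decomposition $W=\bigotimes_{i\in I}U_i$ whose factors are permuted by $G$, with all $D_i=\dim U_i\ge2$ and with $|I|$ maximal. Then $\prod D_i=d$ and $|I|\le\log_2d$. Each $P_i$ is basic, because an invariant subspace, a system of imprimitivity or a tensor decomposition for $P_i$ can be transported along the orbit of $i$ to give one for $G$. Choose types and data $R_i,P_i^0,S_i,m_i$ as in Proposition \ref{basic}, compatibly with the action of $G$.

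For $J\subset I$ write $W_J=\bigotimes_{i\in J}U_i$. If $J$ is $G$-stable, then $W_J$ is irreducible. If in addition $\kappa(G,W_J)\le\poly(n)$, then $\nu(G,W_{I\setminus J})\le\poly(n)$ by Lemma \ref{formal}(iii), and by Lemma \ref{formal}(ii) it remains to treat $W_{I\setminus J}$. We then say that $J$ can be {\sl removed}. We do this only twice, so the exponents stay bounded.

By Lemma \ref{formal}(ii), the set of factors of type (0) can be removed. From now on all factors have type (1) or (2), and $G\subset\PGL(W)$.

{\bf Step 2. Grouping the factors}. Let $K\subset\prod P_i$ be the kernel of the action of $G$ on $I$, and put
$$K_0=K\cap\prod P_i^0,\qquad R=K\cap\prod R_i .$$
These subgroups are normal in $G$, and both $[K:K_0]$ and $\prod|R_i|$ are at most $\poly(d)$. The image of $K_0$ in $S_i$ is normal, hence trivial or all of $S_i$. So $K_0/R\subset\prod S_i$ is a direct product of simple groups $T_a$. Each $T_a$ is embedded diagonally in $\prod_{i\in I_a}S_i$, where the sets $I_a\subset I$ are disjoint and are permuted by $G$.

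Call $a$ {\sl heavy} if $T_a$ is non-alternating and $|I_a|<\log|T_a|$. Let $I^{\mathrm h}$ be the union of the $I_a$ with $a$ heavy, and let $I'$ be the set of all other factors of type (1). In Steps 3 and 4 we show that $\kappa(G,W_{I^{\mathrm h}})$ and $\kappa(G,W_{I'})$ are at most $\poly(n)$. Then $I^{\mathrm h}\cup I'$ can be removed.

{\bf Step 3. The factors in $I^{\mathrm h}$}. For heavy $a$ put $W_a=W_{I_a}$ and $d_a=\dim W_a$, and let $P_a\subset\PGL(W_a)$ be the image of the stabilizer of $I_a$. The kernel $C_i$ of the action of $P_i$ on $S_i$ has order at most $|P_i|/|S_i|\le\poly(D_i)$. An element that fixes $I_a$ pointwise and centralizes $T_a$ acts on $W_a$ through $\prod_{i\in I_a}C_i$. Since $\log|T_a|=O(\log^2D_i)$ for $i\in I_a$, both $|I_a|!$ and $|\Out T_a|$ are at most $\poly(d_a)$. Hence
\begin{equation}\label{orderCluster}
|P_a|\le\poly(d_a)\,|T_a| .
\end{equation}

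Let $K^{\mathrm h}\subset K_0$ be the preimage of the product of the $T_a$ with $a$ heavy, and let $G_a\subset P_a$ be its image on $W_a$. The group $G_a$ is an extension of $T_a$ by a subgroup of $\prod_{i\in I_a}R_i$. On each $U_i$ with $i\notin I^{\mathrm h}$ the group $K^{\mathrm h}$ acts through $R_i$. So $K^{\mathrm h}$ has index $\le\prod|R_i|$ in the direct product of its images on all these spaces. Moreover, a subgroup of index $\le\nu(G,W)$ in $K^{\mathrm h}$ fixes a line in $W$. By Lemma \ref{product} and \eqref{orderCluster}, the numbers $\nu_a=\nu(P_a,W_a)$ satisfy
\begin{equation}\label{productNu}
\prod_a\nu_a\le\prod_a[P_a:G_a]\,\nu(G_a,W_a)\le\poly(n).
\end{equation}

Let $J\subset P_a$ be a subgroup and $J'$ the image of $J\cap G_a$ in $T_a$. Then $[T_a:J']\le[P_a:J]$, and $[P_a:J]$ divides $[T_a:J']\,|P_a|/|T_a|$. By Lemma \ref{lcmLie} and \eqref{orderCluster}, the indices $\le\nu_a^2$ of subgroups of $P_a$ have a common multiple $\le\poly(d_a\nu_a)$. Apply Lemma \ref{base}(i) to a line stabilizer of index $\nu_a$; an intersection of two of its conjugates has index $\le\nu_a^2$. We get $\kappa(P_a,W_a)\le\poly(d_a\nu_a)$. Now Lemma \ref{formal}(ii) and \eqref{productNu} give $\kappa(G,W_{I^{\mathrm h}})\le\poly(n)$.

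{\bf Step 4. The factors in $I'$}. Let $K_1\subset K_0$ be the preimage of the product of those $T_a$ that are alternating or have $a$ heavy. Each remaining $T_a$ has order $\le e^{|I_a|}$, so $[K:K_1]\le\poly(d)$. The group $K_1$ is normal in $G$ and acts trivially on $S_i$ for $i\in I'$. Lemma \ref{frames}, applied to $G/K_1$, gives a subgroup $G'\subset G$ of index $\poly(d)$ such that $G'_i$ acts on $U_i$ through $C_i$ for all $i\in I'$.

By Lemma \ref{base}(ii), each $(P_i,U_i)$ has a pair of height $\le D_i^2$. Choose such pairs for $i\in I'$ so that they are $G$-translates along each $G$-orbit and $G'$-translates along each $G'$-orbit. Let $(v,f)$ be their tensor product. Lemma \ref{formal}(ii) for $G$ gives $h(v,f)\le d^2$. The same lemma for $G'$ shows that $o(v)$ and $o(f)$ are at most $[G:G']\prod|C_i|$. Hence $\kappa(G,W_{I'})\le\poly(d)$.

{\bf Step 5. The factors of type (2)}. We may now assume that all factors have type (2). The homomorphisms $P_i\to\Sym(m_i)$ induce an action of $G$ on a disjoint union $\A=\bigsqcup_{i\in I}\A_i$ with $|\A_i|=m_i$. We have $|\A|=O(\log d)$. Put $\Sp=\Sp(\A)$ and $\Gamma=\F_2^\A\rtimes G$. The group $\Gamma$ acts projectively on $\Sp$, and on $W$ through $G$. Its action on $W\otimes\Sp^*$ is irreducible.

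The commuting operators $\gamma_{\A_i}$ have $2^{|I|}$ common eigenspaces in $\Sp$, which $\Gamma$ permutes transitively. Each of them has the form $\bigotimes\Sigma_{m_i}$. Its stabilizer permutes the factors of $\bigotimes(U_i\otimes\Sigma_{m_i}^*)$, and the group induced on the $i$th factor lies in $\hat P_i$. By Lemma \ref{formal}(i),(ii),
\begin{equation}\label{twisted}
\kappa(\Gamma,W\otimes\Sp^*)\le\poly(d).
\end{equation}
In particular, $\nu(\Gamma,W^*\otimes\Sp)\le\poly(d)$. Lemma \ref{formal}(iii) with $U=W^*$ gives $\nu(\Gamma,\Sp)\le\poly(n)$. So a subgroup of index $\poly(n)$ in $G$ fixes a line in $\Sp$. By Lemma \ref{matching}, $\A$ has a perfect matching whose $G$-orbit has length $\poly(n)$. Its members span a Lagrangian of $\F_2^\A$. By Lemma \ref{base}(iii),
\begin{equation}\label{spinCost}
\kappa(\Gamma,\Sp)\le\poly(n).
\end{equation}

Take pairs $(v_1,f_1)$ and $(v_2,f_2)$ of cost $\poly(n)$ provided by \eqref{twisted} and \eqref{spinCost}. Let $v\in W$ and $f\in W^*$ be the contractions of $v_1\otimes v_2$ and $f_1\otimes f_2$. By irreducibility they are nonzero after replacing $v_1$ and $f_1$ by suitable translates. Clearly $o(v)\le o(v_1)o(v_2)$ and $o(f)\le o(f_1)o(f_2)$. Averaging over $\F_2^\A$ projects $\Sp^*\otimes\Sp=\End(\Sp)$ onto the scalars. So, using mutually dual lifts on $\Sp$ and $\Sp^*$, we have
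$$\dim(\Sp)\cdot f(\sigma v)=\sum_{B\subset\A}f_1(\sigma\gamma_Bv_1)\,f_2(\sigma\gamma_Bv_2)\qquad\forall\sigma\in G .$$
By \eqref{heightForm}, $h(v,f)\le2^{|\A|}h(v_1,f_1)h(v_2,f_2)\le\poly(n)$. This ends the proof.
\end{proof}

\section{Multiplicative relations of small weight}\label{relations}

We return to the notation of Subsection \ref{slopes}.

\begin{prop}\label{heights}
\begin{itemize}
\item[]
\item[(i)] The space $\Lambda\otimes\Qb$ is spanned by vectors of height $g^{O(\sqrt g)}$.
\item[(ii)] Its vector of Pl\"ucker coordinates has height $g^{O(g)}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $E=\Qb^{R_X}$. The space $\Lambda\otimes\Qb$ is the largest $G$-submodule of $\ker\mu$. Let $W$ be an irreducible constituent of $E$, of dimension $d$ and multiplicity $m$. The $W$-isotypic part $\Lambda_W$ of $\Lambda\otimes\Qb$ is the sum of the images of the maps in
$$\mathcal K=\{\phi\in\Hom_G(W,E)\mid\mu\circ\phi=0\}.$$
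Since $md\le2g$, the codimension $\rho$ of $\mathcal K$ in $\Hom_G(W,E)$ satisfies
$$\rho\le\min(m,d)\le\sqrt{2g}.$$

The stabilizer $G_\beta$ of some $\beta\in R_X$ fixes a nonzero vector of $W$, so $\nu(G,W)\le2g$. By Theorem \ref{smallPair} there is a pair $(v,f)$ of cost $\poly(g)$. Call a number {\sl short} if it is a sum of $\poly(g)$ terms $\pm f(\sigma v)$, $\sigma\in G$. We shall define $\mathcal K$ by equations with short coefficients.

For $\alpha\in R_X$, the $G_\alpha$-averages of the translates of $f$ span $(W^*)^{G_\alpha}$. A nonzero average is proportional to a sum $f'$ of at most $o(f)$ translates of $f$. Such an $f'$ defines a map $\phi\in\Hom_G(W,E)$ by
$$\phi(w)(\sigma\alpha)=\mult_X(\alpha)\,f'(\sigma^{-1}w),$$
with $\phi(w)=0$ outside the orbit of $\alpha$. By Frobenius reciprocity, we can choose a basis $\phi_1,\dots,\phi_m$ of $\Hom_G(W,E)$ among these maps. In the same way, there is a nonzero $G_\beta$-invariant sum $v'$ of at most $o(v)$ translates of $v$. It defines a surjective $G$-map $\psi\colon E\to W$, which sends the basis vector at $\sigma\beta$ to $\sigma v'$ and kills the other basis vectors.

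The form $\mu\circ\phi$ is $G_\PP$-invariant, so it vanishes as soon as it vanishes on $W^{G_\PP}$. This space is spanned by the $\psi(\mathbf 1_O)$, where $O$ runs through the $G_\PP$-orbits. The function $\phi_j\psi(\mathbf 1_O)$ is constant on $G_\PP$-orbits, and its value at any $\alpha$ is $\mult_X(\alpha)$ times a short number. By \eqref{integral}, $\mu(\phi_j\psi(\mathbf 1_O))$ is short. Thus $\mathcal K\subset\Qb^m$ is the kernel of a $\rho\times m$ matrix of rank $\rho$ with short entries.

(i) By Cramer's rule, $\mathcal K$ is spanned by vectors $(x_j)$ whose nonzero coordinates are, up to sign, $\rho\times\rho$ minors of this matrix. The vectors $\sum_jx_j\phi_j(\sigma v)$, $\sigma\in G$, span $\Lambda_W$. By \eqref{heightForm}, their heights are at most $g^{O(\rho+1)}h(v,f)^{\rho+1}=g^{O(\sqrt g)}$.

(ii) Choose a basis $v_1,\dots,v_d$ of $W$ consisting of translates of $v$. The linear map $\Qb^{md}\to E$ with columns $\phi_j(v_i)$ is injective, has short entries, and maps $\mathcal K^d$ onto $\Lambda_W$. The Pl\"ucker coordinates of $\mathcal K$ are, up to sign, the $\rho\times\rho$ minors above. By the Cauchy--Binet formula, each Pl\"ucker coordinate of $\Lambda_W$ is a sum of $g^{O(md)}$ products of $\rho d+(m-\rho)d=md$ short numbers. So these coordinates form a vector of height $g^{O(md)}$. Finally, each Pl\"ucker coordinate of $\bigoplus_W\Lambda_W$ is a signed sum of at most $(2g)!$ products, with one Pl\"ucker coordinate from each $\Lambda_W$. Since $\sum_Wmd\le2g$, we get (ii).
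\end{proof}

\begin{proof}[Proof of Theorem \ref{mainRelation}]
Give $\Lambda$ the euclidean norm, and let $r\le2g$ be its rank. Let $\xi$ be a shortest nonzero vector of the dual lattice. By Proposition \ref{heights}(i), there is $z\in\Lambda\otimes\Qb$ of height $g^{O(\sqrt g)}$ with $\xi(z)\ne0$. As $\Lambda$ is saturated, $\xi$ extends to an integral linear form on $\Z^{R_X}$. So the product formula for $\xi(z)$ gives $1\le\sqrt{2g}\,\|\xi\|\Ht(z)$.

By Banaszczyk's transference theorem \cite{Ba}, the last successive minimum of $\Lambda$ is at most $r/\|\xi\|$, which is $g^{O(\sqrt g)}$. By Lemma \ref{torsion}, there are $r$ linearly independent admissible functions of weight $g^{O(\sqrt g)}$. The group of admissible functions is generated by its elements in the closed parallelepiped that they span. This proves the first assertion.

The trivial functions form a subgroup. If it is proper, then one of the generators is nontrivial, and we apply Lemma \ref{dictionary}(i).
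\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTate}]
By Lemma \ref{dictionary}(ii) there is a nontrivial admissible function. By Theorem \ref{mainRelation} there is a reduced $e$ of weight $n\le g^{C\sqrt g}$. Then $e\le n\cdot\mult_X$, and Lemma \ref{dictionary}(ii) applies for every $\ell\ne p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainSemigroup}]
We follow the usual proof of Gordan's lemma. An extremal ray of the cone of nonnegative vectors in $\Lambda\otimes\RR$ is spanned by a vector of minimal support in $\Lambda\otimes\RR$. By Cramer's rule, this vector can be scaled so that its nonzero coordinates are, up to sign, entries of the primitive integral Pl\"ucker vector of $\Lambda$. By Proposition \ref{heights}(ii) and Lemma \ref{torsion}, every extremal ray contains a nonzero admissible function of weight $g^{O(g)}$.

By Carath\'eodory's theorem, a nonnegative admissible $e$ is a combination $\sum t_je_j$ of at most $2g$ such functions with real $t_j\ge0$. The function $e-\sum\lfloor t_j\rfloor e_j$ is nonnegative and admissible, and its weight is at most $\sum\wt(e_j)=g^{O(g)}$. This proves the first assertion. The second follows from Lemma \ref{dictionary}(iii).
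\end{proof}

\section{Examples}\label{examples}

In this section we prove Theorem \ref{mainExample}. Let $a$ be the largest integer with $a(a+1)\le g$, and put $r=a-2$.

Alon and V\~u \cite{AV}, extending a construction of H\aa stad, proved that there is an invertible $r\times r$ matrix $A$ with entries $0$ and $1$ whose inverse has an entry of absolute value $r^{(1/2+o(1))r}$. We may assume that this entry is in the first row. Choose $b=(b_1,\dots,b_r)\in\{\pm1\}^r$ to match the signs in that row. Then
\begin{equation}\label{chi}
\chi:=(A^{-1}b)_1\ge r^{(1/2-o(1))r}=g^{(1/4-o(1))\sqrt g}.
\end{equation}

\begin{sect}{\bf The field}.
Let $G=\{\pm1\}\wr(\Z/a\Z)$ act on $W=\Q^a$ by sign changes and cyclic shifts of the standard basis $u_i$, $i\in\Z/a\Z$. This representation is absolutely irreducible. There is a Galois extension $L/\Q$ with group $G$ in which $p$ splits completely and complex conjugation is $-1\in G$.

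Indeed, take a prime $\ell$ that splits completely in $\Q(\zeta_{2a},p^{1/a})$. The subfield $F$ of degree $a$ in $\Q(\zeta_\ell)$ is cyclic and totally real, and $p$ splits completely in it. By weak approximation, choose a totally negative $\delta\in F$ that is a square at all primes above $p$, has valuation $1$ at one prime above another completely split rational prime, and has valuation $0$ at the conjugates of that prime. Adjoin to $F$ the square roots of all conjugates of $\delta$.
\end{sect}

\begin{sect}{\bf The Weil numbers}.
Let $\Omega$ be the disjoint union of $r+1$ copies $\Omega_0,\dots,\Omega_r$ of the $G$-set $\{\pm u_i\}$ and one copy of $\Omega'=\{\pm u_i\pm u_{i+1}\}$. It has $2a(a+1)$ elements. Call a function $z$ on $\Omega$ {\sl odd} if $z(-\omega)=-z(\omega)$. We define an odd function $s\colon\Omega\to\{\pm1\}$ as follows. On $\Omega_j$ let
$$s(u_i)=\begin{cases}1-2A_{ij}&\text{if }1\le i,j\le r,\\ -1&\text{if }i=a,\ j=1,\\ 1&\text{otherwise.}\end{cases}$$
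On $\Omega'$, with $b_a=1$, let
$$s(\epsilon u_i+\epsilon'u_{i+1})=\begin{cases}\epsilon b_i&\text{if }i\ne a-1,\\ \epsilon'&\text{if }i=a-1.\end{cases}$$

Fix a prime $\PP\mid p$ of $L$, and write $\PP^h=(\beta)$ with $h\ge1$. Put $q=p^{2h}$ and
$$\alpha_\omega=p^h\prod_{\sigma\in G,\ s(\sigma^{-1}\omega)=1}\sigma(\beta/\bar\beta)\qquad(\omega\in\Omega).$$
Then $\sigma\alpha_\omega=\alpha_{\sigma\omega}$, $\alpha_\omega\bar\alpha_\omega=q$, and $\ord(\alpha_\omega)=(1+s(\omega))/2$ at $\PP$. So the $\alpha_\omega$ are Weil $q$-numbers with slopes $0$ and $1$.
\end{sect}

\begin{sect}\label{solve}{\bf The relations}.
For an odd $z\colon\Omega\to\Z$, the product $\prod\alpha_\omega^{z(\omega)}$ is a root of unity if and only if all $G$-translates of $z$ are orthogonal to $s$. The module of odd rational functions is isomorphic to $W^{a+1}$. The $G$-maps $\phi$ from $W$ to it have the form
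$$\phi(w)(u_i)=x_jw_i\ \text{ on }\Omega_j,\qquad\phi(w)(\epsilon u_i+\epsilon'u_{i+1})=\epsilon yw_i+\epsilon'y'w_{i+1}\ \text{ on }\Omega',$$
with $x_0,\dots,x_r,y,y'\in\Q$. Put $x=(x_1,\dots,x_r)$. Comparing the coefficients of $w_{a-1}$, then of $w_1,\dots,w_r$, and then of $w_a$, we see that $\phi(W)$ is orthogonal to $s$ if and only if
$$x_0+\dots+x_r=0,\qquad Ax=yb,\qquad y'=x_1-y .$$
Up to a scalar there is exactly one nonzero solution $\phi$. We normalize it by $y=1$, so that $x_1=\chi$ and $y'=\chi-1$. Thus the odd relations modulo roots of unity are exactly the integer-valued functions $\phi(w)$, $w\in W$.

If $z=\phi(w)\ne0$ is integer-valued, then $2w_i=z(u_i+u_{i+1})+z(u_i-u_{i+1})\in\Z$ for all $i$. Looking at $\Omega_1$, we get
\begin{equation}\label{long}
\max|z|\ge\chi/2 .
\end{equation}
For large $g$ this shows that the $\alpha_\omega$ are distinct, since a coincidence would give a nonzero odd relation with $\max|z|\le2$.
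\end{sect}

\begin{proof}[Proof of Theorem \ref{mainExample}]
By Honda--Tate theory \cite{T2}, there is an ordinary abelian variety $X_0$ over $\F_q$, of dimension $a(a+1)$, whose Frobenius eigenvalues are the $\alpha_\omega$, each with multiplicity $1$. Let $X=X_0\times E^{g-a(a+1)}$, where $E$ is an ordinary elliptic curve over $\F_q$. We identify $\Omega$ with a subset of $R_X$.

Let $e$ be admissible and put $z_e(\alpha)=e(\alpha)-e(q/\alpha)$. Then $z_e\in\Lambda$. The odd functions on the two eigenvalues of $E$ form a one-dimensional Galois module, which is not isomorphic to $W$ and is not killed by $\mu$. So $z_e$ is supported on $\Omega$, and $z_e=\phi(w)$ for some $w\in W$. If $e$ is reduced, then $e=\max(z_e,0)$. Conversely, for $w\ne0$ the function $\max(\phi(w),0)$ lies in $\Lambda\otimes\Q$. By Lemma \ref{torsion}, some positive multiple of it is a reduced function.

(i) Reduced functions exist, and by \eqref{long} each of them takes a value $\ge\chi/2$ at an eigenvalue of multiplicity $1$. By Lemma \ref{dictionary}(ii), some self-product of $X$ carries an exotic Tate class, but $X^n$ carries none for $n<\chi/2$. Now use \eqref{chi}.

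(ii) Take $w_i=(1-\chi)^{a-i}$ for $1\le i\le a$. Up to a scalar, this is the only $w$ for which $\phi(w)$ vanishes at the $a-1$ points $u_i+u_{i+1}$, $1\le i<a$. Let $e$ be the least positive multiple of $\max(\phi(w),0)$ that is integer-valued and admissible.

If $e'$ is admissible and $0\le e'\le e$, then $e'=\max(z_{e'},0)$, and $z_{e'}$ vanishes at the same $a-1$ points. So $e'$ is proportional to $e$, and hence equals $0$ or $e$. Thus $e$ is not a sum of nonnegative admissible functions of smaller weight. The values of $z_e$ at the points $u_1$ and $u_a$ of $\Omega_1$ are nonzero integers with ratio $(1-\chi)^{a-1}$. Therefore
$$\wt(e)\ge(\chi-1)^{a-1}\ge g^{(1/4-o(1))g}.$$
For $n\ge\max e$, the proof of Lemma \ref{dictionary} shows that the Tate classes of dimension $\wt(e)$ on $X^n$ do not all lie in the algebra generated by Tate classes of smaller dimension.
\end{proof}

\end{document}
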